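\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\renewcommand{\phi}{\varphi}

\title{Critical points of Laplace eigenfunctions on simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study second Neumann eigenfunctions on Euclidean simplices of arbitrary
dimension. On a regular simplex, we show that no such eigenfunction has an
interior critical point and that each attains its extrema only at vertices.
The latter property persists on an open set of simplices. We also exclude
interior critical points on each cross-polytope and, under a parity assumption,
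on each nonobtuse simplex with a mirror symmetry. In particular, the hot spots
conjecture holds for every regular polytope of dimension at least five.
\end{abstract}

\maketitle

\section{Introduction}

As heat diffuses in an insulated body, the deviation from the mean temperature
typically takes the shape of a second Neumann eigenfunction. The `hot spots'
conjecture \cite{Rauch} \cite{Kawohl} predicts that such an eigenfunction
attains its extrema only on the boundary. Judge and Mondal proved the conjecture
for triangles \cite{J-M} and then studied critical points on general polygons
\cite{J-M-poly}. Chen, Gui, and Yao showed that the extrema on a triangle lie at
vertices \cite{C-G-Y}. Recent preprints exclude interior critical points on
smooth simply connected planar domains \cite{OpenAI} and on nonsmooth ones
\cite{Pineda} \cite{Li}.

The situation in higher dimensions is different. The conjecture fails for a
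starlike domain in $\Rbb^3$ \cite{A-B-star} and for convex bodies of large
dimension \cite{dDP}. The positive results of Kennedy and Rohleder \cite{K-R}
concern analogues of the Lip-1 domains of \cite{A-B}, whose boundary normals
are strongly restricted. As far as we know, the conjecture has not been
verified even for the regular tetrahedron.

In this paper we consider $n$-dimensional simplices for each $n \geq 2$. A
simplex is {\em acute} (resp.\ {\em nonobtuse}) if each of its dihedral angles
is less than (resp.\ at most) $\pi/2$. Regular simplices are acute.

\begin{thm} \label{thm:regular}
Let $u$ be a second Neumann eigenfunction on a regular simplex. Then $u$ has no
interior critical point, and $u$ attains its maximum and its minimum only at
vertices.
\end{thm}

The second Neumann eigenvalue of a regular $n$-simplex has multiplicity $n$, and
the theorem applies to each nonzero element of the eigenspace. This allows us to
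perturb the simplex in an arbitrary direction. We say that a simplex has the
{\em vertex property} if each of its second Neumann eigenfunctions attains its
maximum only at vertices.

\begin{thm} \label{thm:open}
The acute simplices with the vertex property form an open set that contains the
regular simplices. Suppose that $T$ belongs to this set and that $f\in L^2(T)$
is not orthogonal to the second Neumann eigenspace. Then, for all large times,
the solution of the Neumann heat equation with initial value $f$ attains its
maximum only at vertices.
\end{thm}

Less symmetry suffices to exclude interior critical points. A {\em mirror} of a
simplex $T$ is a reflection that exchanges two vertices and fixes the others.
Let $G$ be the group generated by the mirrors. We call the orbits of $G$ on the
set of vertices {\em blocks}. The group $G$ is the product of the symmetric
groups of the blocks.

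\begin{thm} \label{thm:mirror}
Let $u$ be a second Neumann eigenfunction on a nonobtuse simplex $T$. Then $u$
has no interior critical point in each of the following cases:
\begin{enumerate}[(a)]
\item $\sum_{g \in G} u \circ g = 0$;
\item $T$ has exactly two blocks and $u$ is $G$-invariant.
\end{enumerate}
\end{thm}

Thus a nonobtuse simplex with two blocks always has a second Neumann
eigenfunction with no interior critical point. In $\Rbb^3$, this covers the
nonobtuse tetrahedra with two distinct mirrors. The same method treats
cross-polytopes.

\begin{thm} \label{thm:cross}
Let $a_1,\ldots,a_n>0$. Each second Neumann eigenfunction on
$\{x : \sum_k |x_k|/a_k \leq 1\}$ has a directional derivative, in a fixed
direction, that is positive throughout the interior.
\end{thm}

On the unit cube, the second Neumann eigenfunctions are
$\sum_k c_k \cos(\pi x_k)$, and these have no interior critical points.
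Simplices, cubes, and cross-polytopes are the only regular polytopes of
dimension at least five, and so we obtain the following.

\begin{coro}
If $n\geq 5$, then no second Neumann eigenfunction on a regular polytope in
$\Rbb^n$ has an interior critical point.
\end{coro}

These results fall short of a proof of the conjecture for all simplices. In
particular, we do not settle the case of a general acute tetrahedron.

The arguments of \cite{J-M} and \cite{J-M-poly} depend on the topology of nodal
arcs, which is not available here. Instead we confine gradients to convex cones.
Cones that are invariant under the heat flow appear in \cite{Atar}, \cite{J-N},
and \cite{A-B}. The variational treatment of the gradient that we use is due to
Rohleder \cite{Roh} and was extended in \cite{K-R}. On an acute simplex we find
a suitable cone only for an eigenfunction that is odd across a mirror, and only
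on one side of that mirror. The new step is to choose a spanning set of odd
eigenfunctions {\em that depends on the point under consideration}. At that
point, the derivatives of these functions normal to the facets have a sign
pattern that forces their gradients to be independent.

The paper is organized as follows. In \S \ref{sec:gradients} we give a criterion
for the gradient of an eigenfunction to lie in a cone. In \S \ref{sec:cone} we
describe eigenfunctions near a vertex of an acute simplex. We apply the
criterion to odd eigenfunctions in \S \ref{sec:odd} and to invariant
eigenfunctions in \S \ref{sec:invariant}, and this proves Theorem
\ref{thm:mirror}. Theorems \ref{thm:regular} and \ref{thm:open} are proved in
\S \ref{sec:stability}, and Theorem \ref{thm:cross} is proved in
\S \ref{sec:cross}.

\section{Gradients of eigenfunctions on a polytope} \label{sec:gradients}

Let $P \subset \Rbb^n$ be a convex polytope. We let $\mu$ denote its smallest
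positive Neumann eigenvalue, $E$ the corresponding eigenspace, and
$p: L^2(P) \to E$ the orthogonal projection. Note that $p$ commutes with each
symmetry of $P$. Each Neumann eigenfunction is H\"older continuous on $P$ and
belongs to $H^2(P)$ (Theorem 3.2.1.3 in \cite{Grisvard}).

We will repeatedly use two facts about solutions of $\Delta f=-\lambda f$,
$\lambda>0$, on a connected open set. A nonnegative solution is superharmonic,
and so it is either positive or identically zero. A solution whose Cauchy data
vanish on an open piece of a hyperplane is identically zero.

Let $\Sigma \subset P$ be a convex polytope with nonempty interior, and suppose
that at most one of its facets has been {\em marked}. For each facet $F$ of
$\Sigma$, let $L_F$ be the line normal to $F$ if $F$ is marked, and the linear
hyperplane parallel to $F$ otherwise. Define
\[
\Hcal~ =~ \{ V \in H^1(\Sigma, \Rbb^n)\, :\, V|_F \text{ takes values in } L_F
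\text{ for each facet } F\}.
\]

\begin{lem} \label{lem:eigenfield}
Suppose that $\phi \in H^2(\Sigma)$ satisfies $\Delta \phi=-\lambda \phi$, with
Dirichlet conditions on the marked facet and Neumann conditions on the others.
Then $\nabla \phi \in \Hcal$, and for each $W \in \Hcal$
\begin{equation} \label{eqn:eigenfield}
\int_\Sigma D^2 \phi : DW~ =~ \lambda \int_\Sigma \nabla \phi \cdot W.
\end{equation}
\end{lem}

\begin{proof}
The first claim restates the boundary conditions. By reflection, $\phi$ is
smooth up to the boundary away from the union $Z$ of the faces of codimension
two. If $W$ vanishes near $Z$, then integration by parts gives
(\ref{eqn:eigenfield}) up to the boundary integral of $D^2\phi(\nu,W)$, where
$\nu$ is the unit normal. On an unmarked facet, $W$ is tangent and
$\partial_\nu \phi=0$, and so the integrand vanishes. On the marked facet, $W$
is normal and $\partial_\nu^2 \phi=\Delta \phi=0$, and again the integrand
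vanishes.

The fields that vanish near $Z$ are dense in $\Hcal$. Indeed,
$\min(1,M/|W|)\cdot W$ converges to $W$ in $\Hcal$ as $M \to \infty$, and so we
may assume that $W$ is bounded. Since $Z$ has codimension two, there are
Lipschitz cutoffs $0\leq \eta_j \leq 1$ that vanish near $Z$, converge to $1$
almost everywhere, and satisfy $\int |\nabla \eta_j|^2 \to 0$. Then
$\eta_j W \to W$ in $\Hcal$.
\end{proof}

The next lemma is the polyhedral case of an observation of Klartag
\cite{Klartag}; see also \cite{B-K}.

\begin{lem} \label{lem:affine}
Each element of $E$ equals $p(\ell)$ for some affine function $\ell$.
\end{lem}

\begin{proof}
It suffices to show that if $u \in E$ is orthogonal to each affine function,
then $u=0$. We have $\int \partial_i u=\mu \int u\, x_i=0$ for each $i$. Lemma
\ref{lem:eigenfield}, with $\Sigma=P$ and $W=\nabla u$, gives
$\sum_i \int |\nabla \partial_i u|^2=\mu \sum_i \int (\partial_i u)^2$. The
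variational characterization of $\mu$ then implies that each $\partial_i u$
belongs to $E$. If $\nu$ is normal to a facet, then $\nu \cdot \nabla u$ is an
element of $E$ that vanishes on that facet. Its Cauchy data vanish there, and so
$\nu \cdot \nabla u \equiv 0$. The normals span $\Rbb^n$, and hence $u=0$.
\end{proof}

\begin{defn}
An affine function $\ell$ is {\em compatible} with $\Sigma$ if the marked facet
does not lie in $\partial P$ and the following holds for each facet $F$ of
$\Sigma$ that does not lie in $\partial P$: the reflection across $F$ preserves
$P$, and $\ell$ is odd under it if $F$ is marked and even under it otherwise.
\end{defn}

The proof of the following uses a standard invariance criterion for convex sets
\cite{Ouhabaz}.

\begin{prop} \label{prop:invariance}
Let $\Kcal \subset \Rbb^n$ be a closed convex cone, and suppose that the nearest
point projection $\Pi: \Rbb^n \to \Kcal$ maps each $L_F$ into itself. If $\ell$
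is compatible with $\Sigma$ and $\nabla \ell \in \Kcal$, then
$\nabla p(\ell) \in \Kcal$ on $\Sigma$.
\end{prop}

\begin{proof}
For $Y \in L^2(\Sigma,\Rbb^n)$, let $RY$ be the unique minimizer in $\Hcal$ of
\[
V~ \mapsto~ \int_\Sigma |DV|^2 + |V-Y|^2.
\]
The operator $R$ is linear and bounded on $L^2$. Suppose that $Y$ takes values
in $\Kcal$. The map $\Pi$ is $1$-Lipschitz and fixes $\Kcal$. Thus, if
$V \in \Hcal$, then $\Pi V \in \Hcal$, $|D(\Pi V)| \leq |DV|$, and
$|\Pi V-Y| \leq |V-Y|$. By uniqueness of the minimizer, $RY$ takes values in
$\Kcal$.

Write $\ell=\sum_j \phi_j$, where $\phi_j$ is the component of $\ell$ in the
Neumann eigenspace of $P$ with eigenvalue $\lambda_j$, and
$0=\lambda_0<\lambda_1=\mu<\lambda_2<\cdots$. The gradients $\nabla \phi_j$ are
orthogonal in $L^2(P)$ and their sum is $\nabla \ell$. Each $\phi_j$ has the
symmetries of $\ell$, and so Lemma \ref{lem:eigenfield} gives
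$R \nabla \phi_j=(1+\lambda_j)^{-1} \nabla \phi_j$. Therefore
\[
(1+\mu)^k R^k \nabla \ell~ =~ \sum_{j \geq 1}
\left( \frac{1+\mu}{1+\lambda_j} \right)^k \nabla \phi_j
\]
converges in $L^2(\Sigma)$ to $\nabla \phi_1=\nabla p(\ell)$ as $k \to \infty$.
The left side takes values in $\Kcal$, and hence so does the limit.
\end{proof}

The condition on dihedral angles enters through the following lemma.

\begin{lem} \label{lem:projection}
Let $\nu_1,\ldots,\nu_n$ be a basis of $\Rbb^n$ with $\nu_k \cdot \nu_l \leq 0$
for $k \neq l$, and let
$\Kcal=\{V : \nu_k \cdot V \leq 0 \text{ for each } k\}$.
\begin{enumerate}[(a)]
\item The projection $\Pi$ maps each hyperplane $\nu_k^{\perp}$ into itself.
\item If $m \in \Kcal$ and $-m$ is a nonnegative combination of the $\nu_k$,
then $\Pi$ maps the line $\Rbb m$ into itself.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $\Pi V \in \Kcal$ is characterized by
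\begin{equation} \label{eqn:moreau}
V~ =~ \Pi V+\sum_l t_l\, \nu_l, \qquad t_l \geq 0, \qquad
t_l \cdot (\nu_l \cdot \Pi V)=0.
\end{equation}
Suppose that $\nu_k \cdot V=0$. If $t_k>0$, then $\nu_k \cdot \Pi V=0$ by
(\ref{eqn:moreau}). If $t_k=0$, then
$\nu_k \cdot \Pi V=-\sum_{l \neq k} t_l\, \nu_l \cdot \nu_k \geq 0$, and since
$\Pi V \in \Kcal$ we again have $\nu_k \cdot \Pi V=0$. For (b), note that
$\Pi(sm)=\max(s,0) \cdot m$.
\end{proof}

\section{Eigenfunctions on an acute cone} \label{sec:cone}

Let $C=\{x : \nu_k \cdot x \geq 0,\ k=1,\ldots,n\}$, where the $\nu_k$ form a
basis and $\nu_k \cdot \nu_l<0$ for $k \neq l$. Near each vertex, an acute
simplex coincides with such a cone. The inverse of the positive definite matrix
$(\nu_k \cdot \nu_l)$ has positive entries because the off-diagonal entries are
negative. This inverse is the Gram matrix of the edges of $C$, and so any two
nonzero vectors in $C$ have positive inner product. Let $\Gamma$ be the
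intersection of $C$ with the unit sphere.

\begin{lem} \label{lem:exponent}
Let $\psi$ be a nonconstant Neumann eigenfunction on $\Gamma$, and choose
$\alpha>0$ so that $h=r^{\alpha} \psi$ is harmonic. Then $\alpha>2$.
\end{lem}

\begin{proof}
Let $\Hcal_\Gamma$ consist of the fields $W \in H^1(\Gamma,\Rbb^n)$ such that
$\nu_k \cdot W=0$ on the $k$th side of $\Gamma$ for each $k$. Consider the form
$\int_\Gamma |DW|^2$ on $\Hcal_\Gamma$. Since $C$ is convex, $h$ is locally in
$H^2$ away from the vertex. The components of $\nabla h$ are harmonic of degree
$\alpha-1$. Thus the proof of Lemma \ref{lem:eigenfield} shows that
$\nabla h|_\Gamma$ is an eigenvector of the form with eigenvalue
$(\alpha-1)(\alpha+n-3)$. Likewise, the position field $X(x)=x$ is an
eigenvector with eigenvalue $n-1$.

Let $W$ be an eigenvector for the lowest eigenvalue, and let $\Pi$ be the
projection onto $\Kcal=-C$. By Lemma \ref{lem:projection}, the fields $W'=\Pi W$
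and $W''=W-\Pi W$ belong to $\Hcal_\Gamma$. We have $|W'|^2+|W''|^2=|W|^2$.
Because $(\Pi a-\Pi b)\cdot(a-b) \geq |\Pi a-\Pi b|^2$ for all $a$ and $b$, we
also have $|DW'|^2+|DW''|^2 \leq |DW|^2$. Hence $W'$ and $W''$ both lie in the
lowest eigenspace. In the interior of $\Gamma$, we have $X \cdot W'<0$ wherever
$W' \neq 0$, and by (\ref{eqn:moreau}) we have $X \cdot W''>0$ wherever
$W'' \neq 0$. Thus $X$ is not orthogonal to the lowest eigenspace, and so the
lowest eigenvalue is $n-1$. It follows that $\alpha \geq 2$.

Suppose that $\alpha=2$. Then we may take $W=\nabla h|_\Gamma$. Write
$W''=\sum_l t_l \nu_l$ as in (\ref{eqn:moreau}), and set
$s_l=-\nu_l \cdot W'$. The functions $s_l$ and $t_l$ are nonnegative solutions
of $\Delta_\Gamma f=-(n-1)f$, and $s_l t_l=0$. If $W' \not\equiv 0$, then some
$s_k$ is positive in the interior, and so $t_k \equiv 0$. On the $k$th side we
then have $0=\nu_k \cdot W''=\sum_{l \neq k} t_l\, \nu_k \cdot \nu_l$, and hence
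$W''=0$ there. The components of $W''$ orthogonal to $\nu_k$ also satisfy the
natural Neumann condition on that side, and so they vanish identically. Thus
$W''=t_k \nu_k=0$.

We have shown that either $W=W'$ or $W=W''$. In both cases $2\psi=X \cdot W$
does not change sign. This contradicts $\int_\Gamma \psi=0$.
\end{proof}

\begin{prop} \label{prop:vertex}
Let $T$ be an acute simplex. There exist $\alpha \in (2,4]$ and $A>0$ with the
following property. If $T'$ is a simplex sufficiently close to $T$, $v$ is a
vertex of $T'$, and $\phi$ is a Neumann eigenfunction on $T'$ with eigenvalue
$\lambda>0$, then for each $x \in T'$
\[
\left| \phi(x)-\phi(v) \cdot \left(1-\frac{\lambda\, |x-v|^2}{2n} \right) \right|~
\leq~ A \cdot \|\phi\|_\infty \cdot \left( \sqrt{\lambda}\, |x-v| \right)^{\alpha}.
\]
In particular, if $\phi(v)>0$, then $v$ is a strict local maximum of $\phi$.
\end{prop}

\begin{proof}
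The eigenvalues of $\Gamma$ vary continuously with the cone. Thus Lemma
\ref{lem:exponent} provides $\alpha \in (2,4]$ that bounds from below each
positive exponent at each vertex of each nearby simplex. Rescale so that
$\lambda=1$, and put $r=|x-v|$. The positive eigenvalues of nearby simplices are
bounded away from zero. Hence there is $\rho \in (0,1)$, independent of $T'$ and
$\phi$, so that the facet opposite to $v$ lies in $\{r>\rho\}$. Because
$\alpha>2$, the estimate is immediate for $r \geq \rho/2$.

For $r \leq \rho$, separation of variables gives
\[
\phi~ =~ \sum_{l \geq 0} c_l\, f_l(r)\, \psi_l, \qquad
f_l(r)~ =~ r^{1-\frac{n}{2}} J_{\alpha_l+\frac{n}{2}-1}(r),
\]
where the $\psi_l$ are orthonormal Neumann eigenfunctions on $\Gamma$,
$\alpha_0=0$, and $\alpha_l \geq \alpha$ for $l \geq 1$. The power series of the
Bessel function shows that $f_l(r)/r^{\alpha_l}$ varies by a factor of at most
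$2$ on $(0,1]$. Let $w$ be the sum of the terms with $l \geq 1$. Comparing with
$r=\rho$, we find that the $L^2(\Gamma)$ norm of $w(r, \cdot)$ is
$O(\|\phi\|_\infty r^{\alpha})$. The function $w$ solves $\Delta w=-w$ with
Neumann conditions on the sides of the cone. The De Giorgi--Moser local bound,
applied on dyadic annuli, gives $|w|=O(\|\phi\|_\infty r^{\alpha})$ for
$r \leq \rho/2$, with uniform constants. The term with $l=0$ therefore equals
$\phi(v) \cdot (1-r^2/2n+O(r^4))$, and the claim follows.
\end{proof}

\section{Eigenfunctions that are odd across a mirror} \label{sec:odd}

From now until \S \ref{sec:cross}, the polytope $P$ is a simplex $T$ with
vertices $v_0,\ldots,v_n$ and barycentric coordinates $b_0,\ldots,b_n$. We
identify each vertex with its index. The vector $\nu_k=\nabla b_k$ is an inward
normal to the facet $\{b_k=0\}$, and $T$ is nonobtuse if and only if
$\nu_k \cdot \nu_l \leq 0$ for $k \neq l$. Set $D_k=\nu_k \cdot \nabla$. Since
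$\sum_k b_k=1$, we have
\begin{equation} \label{eqn:sum}
\sum_{k=0}^n \nu_k~ =~ 0, \qquad \sum_{k=0}^n D_k~ =~ 0.
\end{equation}
If $i$ and $j$ are distinct elements of the same block, define
$U_{ij}=p(b_i-b_j)$. This function is odd under the mirror that exchanges $v_i$
and $v_j$.

\begin{prop} \label{prop:odd}
Let $T$ be nonobtuse, and let $x$ be an interior point with
$b_i(x) \geq b_j(x)$. Then $D_k U_{ij}(x) \leq 0$ for each $k \neq i$.
Moreover, $D_j U_{ij}(x)<0$ unless $U_{ij} \equiv 0$.
\end{prop}

\begin{proof}
Let $\Sigma=T \cap \{b_i \geq b_j\}$ and mark the facet $\{b_i=b_j\}$. The other
facets of $\Sigma$ have normals $\nu_k$ with $k \neq i$. The function
$\ell=b_i-b_j$ is compatible with $\Sigma$. Let
$\Kcal=\{V : \nu_k \cdot V \leq 0 \text{ for each } k \neq i\}$.

The vector $m=\nabla \ell$ is normal to the mirror, and so it is a positive
multiple of $v_i-v_j$. For $k \neq i$ we have
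$\nu_k \cdot (v_i-v_j)=-\delta_{kj}$, and hence $m \in \Kcal$. By
(\ref{eqn:sum}),
\begin{equation} \label{eqn:m}
-m~ =~ \nu_j+\sum_{k \neq i} \nu_k.
\end{equation}
Thus Lemma \ref{lem:projection} shows that Proposition \ref{prop:invariance}
applies. We conclude that $\nabla U_{ij} \in \Kcal$ on $\Sigma$, which is the
first claim.

Suppose that $U_{ij} \not\equiv 0$. By (\ref{eqn:m}), the function
$m \cdot \nabla U_{ij}$ is nonnegative on $\Sigma$. It is even across the
mirror, and so it is nonnegative on $T$. It is not identically zero because
$U_{ij}$ is odd and nonzero. Hence it is positive in the interior of $T$. At
each interior point of the mirror, $\nabla U_{ij}$ is therefore a positive
multiple of $v_i-v_j$, and so $D_j U_{ij}<0$ there. Finally, $-D_j U_{ij}$ is a
nonnegative, nontrivial solution in the interior of $\Sigma$, and so it is
positive there as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}(a)]
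By Lemma \ref{lem:affine}, we have $u=p(\ell)$ with $\ell=\sum_i a_i b_i$. Since
$p$ commutes with $G$ and the $G$-average of $u$ vanishes, we may subtract from
$\ell$ its $G$-average. Thus we may assume that the $a_i$ sum to zero on each
block.

Fix an interior point $x$. Order each block so that the numbers $b_i(x)$ are
nonincreasing. Let $I$ be the set of indices that are not last in their block,
and for $i \in I$ let $i^+$ be the successor of $i$. Then $\ell$ is a linear
combination of the functions $b_i-b_{i^+}$, and so
\[
u~ =~ \sum_{i \in I} c_i\, U_{i i^+}.
\]
We take $c_i=0$ whenever $U_{i i^+} \equiv 0$. Replacing $u$ with $-u$ if
necessary, we may assume that $J=\{i \in I : c_i>0\}$ is nonempty. Set
$D_J=\sum_{k \in J} D_k$.

Proposition \ref{prop:odd} applies at $x$ to each $U_{i i^+}$. If
$i \in I \setminus J$, then $D_J U_{i i^+}(x) \leq 0$ and $c_i \leq 0$. If
$i \in J$, then $c_i>0$, and (\ref{eqn:sum}) gives
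\[
D_J U_{i i^+}(x)~ =~ -\sum_{k \notin J} D_k U_{i i^+}(x)~ \geq~ 0.
\]
This inequality is strict if $i^+ \notin J$, and that is the case when $i$ is
the last element of $J$ in its block. Thus each term of
$D_J u(x)=\sum_i c_i\, D_J U_{i i^+}(x)$ is nonnegative and at least one is
positive. In particular, $\nabla u(x) \neq 0$.
\end{proof}

\section{Invariant eigenfunctions} \label{sec:invariant}

Let $S$ be a nonempty proper set of indices such that $S$ is contained in a
block and its complement is also contained in a block. Set
$b_S=\sum_{i \in S} b_i$ and $U_S=p(b_S)$. The function $U_S$ is invariant under
the group $G_S \subset G$ of permutations that preserve $S$. A fundamental
domain for $G_S$ is a simplex with a path of mutually orthogonal edges. On this
domain we use a monotonicity argument of the kind found in \cite{A-B} and
\cite{K-R}.

\begin{prop} \label{prop:invariant}
If $U_S \not\equiv 0$, then $U_S$ has no interior critical point, and $U_S$
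attains its maximum at each $v_i$ with $i \in S$. If $T$ is acute, then it
attains its maximum nowhere else.
\end{prop}

\begin{proof}
Relabel so that $S=\{0,\ldots,q\}$, and let
\[
\Sigma~ =~ T \cap \{b_0 \geq \cdots \geq b_q\} \cap
\{b_{q+1} \leq \cdots \leq b_n\},
\]
with no facet marked. Then $\Sigma$ is a fundamental domain for $G_S$, and $b_S$
is compatible with $\Sigma$. The vertices of $\Sigma$ are $w_0,\ldots,w_n$,
where $w_k$ is the barycenter of $v_0,\ldots,v_k$ if $k \leq q$, and the
barycenter of $v_k,\ldots,v_n$ if $k>q$.

The vectors $e_k=w_{k-1}-w_k$, $k=1,\ldots,n$, are mutually orthogonal. Indeed,
the two faces spanned by $S$ and by its complement are regular simplices, and
within each the orthogonality is familiar. The mirrors show that these faces are
orthogonal to each other and to the segment $e_{q+1}$ that joins their
barycenters. We have
\[
\Sigma~ =~ \Big\{ w_n+\sum_k y_k\, e_k~ :~ 0 \leq y_1 \leq \cdots \leq y_n \leq 1 \Big\}.
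\]
If we write $V=\sum_k V_k\, e_k$, then the subspaces $L_F$ are $\{V_1=0\}$,
$\{V_n=0\}$, and $\{V_k=V_{k+1}\}$. Let
$\Kcal=\{V : V_k \geq 0 \text{ for each } k\}$. The projection $\Pi$ replaces
each $V_k$ with its positive part, and so it preserves each $L_F$. The vector
$\nabla b_S$ is a positive multiple of $e_{q+1}$. Thus Proposition
\ref{prop:invariance} gives $e_k \cdot \nabla U_S \geq 0$ on $\Sigma$ for each
$k$.

The function $\nabla b_S \cdot \nabla U_S$ is $G_S$-invariant, and hence it is
nonnegative on $T$. Its integral is $\mu \int U_S^2>0$, and so it is positive in
the interior. This proves the first claim.

If $x \in \Sigma$, then $v_0-x=\sum_k (1-y_k)\, e_k$. Hence $U_S$ is
nondecreasing along the segment from $x$ to $v_0$. For boundary points $x$ this
follows by continuity. By symmetry, the maximum over $T$ is attained at each
$v_i$ with $i \in S$, and it is positive since $U_S$ has mean zero. If the
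maximum is also attained at some $x \in \Sigma \setminus \{v_0\}$, then $U_S$ is
constant on the segment from $x$ to $v_0$. When $T$ is acute, this contradicts
Proposition \ref{prop:vertex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}(b)]
Let $S$ be one of the two blocks. By Lemma \ref{lem:affine} and averaging,
$u=p(\ell)$ for some $G$-invariant affine function $\ell$. Such a function is a
combination of $1$ and $b_S$. Hence $u$ is a multiple of $U_S$, and Proposition
\ref{prop:invariant} applies.
\end{proof}

\section{Hot spots at vertices and their stability} \label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
A regular simplex has a single block, and each $G$-invariant affine function is
constant. By Lemma \ref{lem:affine}, the $G$-average of $u$ vanishes. Thus
Theorem \ref{thm:mirror}(a) shows that $u$ has no interior critical point.

Write $u=p(\sum_i a_i b_i)$, and relabel so that $a_0 \geq \cdots \geq a_n$.
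Summation by parts gives
\[
u~ =~ \sum_{q=0}^{n-1} (a_q-a_{q+1}) \cdot U_{\{0,\ldots,q\}}.
\]
By Proposition \ref{prop:invariant}, each term attains its maximum at $v_0$.
Hence a point that maximizes $u$ maximizes every term. At least one term is not
identically zero, and that term attains its maximum only at vertices. The
statement about the minimum follows by considering $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Regular simplices have the vertex property by Theorem \ref{thm:regular}. Let $T$
be an acute simplex with the vertex property. Suppose that $T_j \to T$, and that
for each $j$ some second Neumann eigenfunction $u_j$ on $T_j$ attains its
maximum at a point $x_j$ that is not a vertex. Normalize $u_j$ in $L^2$, and
identify $T_j$ with $T$ by affine maps that converge to the identity. The
eigenvalues $\mu_j$ converge to $\mu$, and the $u_j$ are uniformly bounded in
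$H^1$ and in a H\"older norm. After passing to a subsequence, $u_j$ converges
uniformly to a second Neumann eigenfunction $u$ on $T$, and $x_j$ converges to a
maximum point of $u$. This point is a vertex $v$, and $u(v)>0$. Let $v^j$ be the
corresponding vertex of $T_j$ and let $r_j=|x_j-v^j|$. Then $0<r_j \to 0$, and
Proposition \ref{prop:vertex} gives
\[
u_j(x_j)-u_j(v^j)~ =~ -\frac{\mu_j\, u_j(v^j)}{2n} \cdot r_j^2+O(r_j^{\alpha}).
\]
The right side is negative for large $j$, a contradiction. This proves openness.

Now let $f \in L^2(T)$ with $u=p(f) \neq 0$. Subtract the mean from the solution
of the heat equation and multiply by $e^{\mu t}$. The result is
\[
h_t~ =~ u+\sum_{\lambda_l>\mu} c_l\, e^{-(\lambda_l-\mu)t}\, \phi_l,
\]
where the $\phi_l$ are orthonormal eigenfunctions and the $c_l$ are bounded. We
have $\|\phi_l\|_\infty=O(\lambda_l^{n/4})$, and $\lambda_l$ grows like a
positive power of $l$. Hence $h_t \to u$ uniformly, and so for large $t$ each
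maximum point of $h_t$ is close to a vertex $v$ at which $u$ is maximal. Apply
Proposition \ref{prop:vertex} to each term of the series and sum. With
$r=|x-v|$, we obtain
\[
h_t(x)-h_t(v)~ =~ -\left( \frac{\mu\, u(v)}{2n}+o(1) \right) \cdot r^2+O(r^{\alpha})
\]
as $t \to \infty$, uniformly in $x$. Thus there is $r_0>0$ so that
$h_t(x)<h_t(v)$ whenever $t$ is large and $0<r<r_0$. Therefore each maximum
point of $h_t$ is a vertex for large $t$.
\end{proof}

\section{Second Neumann eigenfunctions on cross-polytopes} \label{sec:cross}

Let $\gamma_k=1/a_k$, let $P=\{x : \sum_k \gamma_k |x_k| \leq 1\}$, and define
$U_i=p(x_i)$. The function $U_i$ is odd in $x_i$ and even in the other
coordinates.

\begin{prop} \label{prop:cross}
If $U_i \not\equiv 0$, then in the interior of $P$
\[
Z_i~ :=~ \gamma_i\, \partial_i U_i-\sum_{k \neq i} \gamma_k\, |\partial_k U_i|~ >~ 0.
\]
\end{prop}

\begin{proof}
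Let $\Sigma$ be the part of $P$ in the positive orthant, and mark the facet
$\{x_i=0\}$. The function $x_i$ is compatible with $\Sigma$. The unmarked facets
have inward normals $-\gamma$ and the standard basis vectors $\epsilon_k$,
$k \neq i$. These form a basis with pairwise nonpositive inner products. The
associated cone is
\[
\Kcal~ =~ \{V : \gamma \cdot V \geq 0 \text{ and } V_k \leq 0
\text{ for each } k \neq i\}.
\]
We have $\epsilon_i \in \Kcal$ and
$-\gamma_i \epsilon_i=-\gamma+\sum_{k \neq i} \gamma_k \epsilon_k$. Thus Lemma
\ref{lem:projection} and Proposition \ref{prop:invariance} give
$\nabla U_i \in \Kcal$ on $\Sigma$. Hence $Z_i=\gamma \cdot \nabla U_i \geq 0$
on $\Sigma$, and by symmetry $Z_i \geq 0$ on $P$.

The function $Z_i$ is the minimum of finitely many solutions of
$\Delta f=-\mu f$, each of which is nonnegative. Hence $Z_i$ is superharmonic,
and so it is either positive or identically zero. On the hyperplane $\{x_i=0\}$
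we have $U_i=0$ and $Z_i=\gamma_i\, \partial_i U_i$. If $Z_i$ vanished
identically, then the Cauchy data of $U_i$ would vanish there, and we would have
$U_i \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
By Lemma \ref{lem:affine}, each second Neumann eigenfunction has the form
$u=\sum_i c_i\, U_i$, where $c_i=0$ whenever $U_i \equiv 0$. Let $\xi$ be the
vector with components $\xi_k=\gamma_k \cdot \operatorname{sign}(c_k)$. For each
$i$ we have $c_i\, \xi \cdot \nabla U_i \geq |c_i| \cdot Z_i$. By Proposition
\ref{prop:cross}, it follows that
$\xi \cdot \nabla u \geq \sum_i |c_i| \cdot Z_i>0$ in the interior of $P$.
\end{proof}

\end{document}
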